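\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Homotopy Groups of Invariant Algebraic Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lawson, Lima-Filho and Michelsohn constructed equivariant cohomology theories from algebraic cycles on projective spaces and computed their coefficients for abelian groups. We identify the homotopy groups of their stable space of invariant cycles for every finite group $G$. The group of components is a localization of Totaro's Chow ring of $BG$, and the higher groups are given by the motivic cohomology of $BG$. We prove the equivariant algebraic suspension theorem for all compact Lie groups and all representations, in an optimal range. We also use the Beilinson--Lichtenbaum conjecture to compare invariant cycles with Bredon homology. This gives the equivariant forms of the Suslin and Friedlander--Mazur conjectures for every linear action of a finite group on a projective space.
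\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a complex representation of a compact Lie group $G$. Then $G$ acts on the topological group $\cZ^q(\P(V))$ of algebraic cycles of codimension $q$. If the action is forgotten, the homotopy type is given by Lawson's theorem \cite{La}:
$$
\cZ^q(\P(V))\simeq \Z\times K(\Z,2)\times\cdots\times K(\Z,2q).
$$
For complex conjugation, dos Santos \cite{dS} proved a similar splitting into equivariant Eilenberg--MacLane spaces. For linear actions, the zero-cycles compute Bredon homology when $G$ is finite \cite{LF97}. Cycles of positive dimension are less well understood, because the suspension theorem, which reduces them to zero-cycles, fails equivariantly.

Lawson, Lima-Filho and Michelsohn studied these $G$-spaces in \cite{LLM1,LLM2}. Extending \cite{BLLMM}, they stabilized them with the algebraic join and obtained equivariant cohomology theories which receive a total Chern class from $K$-theory. For a finite group of order $g$ with regular representation $\rho$, the stable cycle space is
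\begin{equation}\label{stable}
\cZ_G=\colim_n\ \cZ^{ng}\bigl(\P(n\rho\oplus n\rho)\bigr),
\end{equation}
where each transition map is the join with $\P(\rho\oplus0)\subseteq\P(\rho\oplus\rho)$. The computations of coefficients in \cite[\S5]{LLM1} concern abelian groups. To our knowledge the nonabelian case has remained open.

Our main theorem covers all finite groups. We write $L^jH^n(BG)$ for the morphic cohomology of the algebraic approximations to $BG$ (Definition \ref{BG}) and $H_{\mathcal M}$ for their motivic cohomology.

\begin{theorem}\label{main}
Let $G$ be a finite group and let $c(\rho)$ be the total Chern class of its regular representation. For every $k\geq0$,
$$
\pi_k(\cZ_G)^G\cong\Bigl(\bigoplus_{j\geq0}L^jH^{2j-k}(BG)\Bigr)\bigl[c(\rho)^{-1}\bigr].
$$
The group $L^jH^n(BG)$ is zero for $n<0$ and for $n=1$, is $\Z$ for $n=0$, and is $H^{n-1}_{\mathcal M}(BG;\Q/\Z(j))$ for $2\leq n\leq 2j$. In degree zero,
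$$
\pi_0(\cZ_G)^G\cong CH^*(BG)\bigl[c(\rho)^{-1}\bigr].
$$
\end{theorem}

There is also a statement before stabilization, which holds for all compact Lie groups. An action of a finite group on an equidimensional variety $X$ is called \emph{$q$-free} if $q\leq\dim X$ and the fixed locus of each nontrivial element has codimension at least $q$. Definition \ref{free} extends this notion to groups of positive dimension.

\begin{theorem}\label{unstable}
Let $G$ be a compact Lie group whose action on $\P(V)$ is $q$-free. Then
$$
\pi_k\cZ^q(\P(V))^G\cong\bigoplus_{j=0}^qL^jH^{2j-k}(BG).
$$
Here $L^jH^{2j}(BG)=CH^j(BG)$, and $L^jH^n(BG)=H^n(BG;\Z)$ for $n\leq\min(j+1,2j)$.
\end{theorem}

\begin{corollary}
If the action on $\P(V)$ is $2$-free, the homotopy groups of $\cZ^2(\P(V))^G$ are
\begin{gather*}
\pi_0=\Z\oplus H^2(BG;\Z)\oplus CH^2(BG),\qquad \pi_1=H^3(BG;\Z),\\
\pi_2=\Z\oplus H^2(BG;\Z),\qquad \pi_4=\Z,
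\end{gather*}
and all the others vanish.
\end{corollary}

The first ingredient is a suspension theorem. Let $X\subseteq\P(V)$ be a closed invariant subvariety and write $\Sigma^WX$ for its join with $\P(W)$. For finite $G$, it is shown in \cite{LLM2} that $\cZ^q(X)\to\cZ^q(\Sigma^\rho X)$ is a $G$-equivalence for $q\leq\dim X-e$, where $e$ is the largest dimension of a fixed locus of a nontrivial element in $\Sigma^\rho X$. We show that only the fixed loci in $X$ matter.

\begin{theorem}\label{susp}
Suppose that the action of the compact Lie group $G$ on $X$ is $q$-free. For every representation $W$, the suspension
$$
\cZ^q(X)\to\cZ^q(\Sigma^WX)
$$
is a $G$-weak equivalence.
\end{theorem}

This range is optimal (Example \ref{sharp1}). Its endpoint is needed for Theorem \ref{main}, since an involution has fixed loci of codimension exactly $ng$ in $\P(n\rho\oplus n\rho)$.

The second ingredient is the Beilinson--Lichtenbaum conjecture, now a theorem of Voevodsky and Rost \cite{SV00,V}. Heller and Voineagu \cite{HV} used its $2$-primary case to compare conjugation-invariant cycles with Bredon cohomology and to prove a vanishing theorem. For linear actions we obtain the following result, which has no freeness hypothesis.

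\begin{theorem}\label{van}
Let $G$ be a finite group, let $V$ be any representation, and let $q,r\geq0$ satisfy $q+r=\dim\P(V)$. The cycle map to Bredon homology
$$
\pi_k\cZ^q(\P(V))^G\to H^G_{k+2r}(\P(V);\underline{\Z})
$$
is an isomorphism for $k\geq q-1$ and an injection for $k=q-2$. In particular $\pi_k\cZ^q(\P(V))^G=0$ for $k>2q$.
\end{theorem}

Neither range can be extended in general (Example \ref{sharp2}). Theorem \ref{BL} gives a version for arbitrary varieties.

Our use of free quotients follows the construction of Chow rings of classifying spaces by Totaro \cite{T99} and Edidin--Graham \cite{EG}. A motivic theory of Bredon type, built from equivariant correspondences, is developed in \cite{HVO}. We identify the groups of Lawson, Lima-Filho and Michelsohn with the Chow groups and motivic cohomology of $BG$; we do not compute the latter for every $G$. When the action is not $q$-free, we do not determine the homotopy groups below the range of Theorem \ref{van}.

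The paper is organized as follows. Section 2 collects the facts about Lawson homology that we use. Section 3 proves descent and localization for invariant cycles, and Section 4 proves the suspension theorem. Section 5 contains the comparison with Bredon homology. In Section 6 we study classifying spaces and prove Theorems \ref{main} and \ref{unstable}. The appendix supplies the point-set argument behind localization.

\vskip 0.3cm
\textit{Notation:} A variety is a reduced quasi-projective scheme over $\C$. The letter $\Gamma$ denotes a linear algebraic group. A $\Gamma$-variety is an invariant locally closed subvariety of the projective space of a representation. We write $G_\C$ for the complexification of a compact Lie group $G$. Since $G$ is Zariski dense in $G_\C$, the two groups fix the same cycles. Homotopy groups are indexed by $k\geq0$.

\section{Lawson Homology and Morphic Cohomology}

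\subsection{Cycle spaces}
For projective $X$, the group $\cZ_r(X)$ is the naive group completion of the Chow monoid of effective $r$-cycles. In general $\cZ_r(X)=\cZ_r(\overline X)/\cZ_r(\overline X\setminus X)$. If $X$ has pure dimension $d$, we put $\cZ^q(X)=\cZ_{d-q}(X)$. For $z=\sum n_iW_i$ set
$$
|z|=\sum|n_i|\deg\overline{W_i},\qquad K_e(X)=\{z\in\cZ_r(X):|z|\leq e\}.
$$
We use the following facts from \cite{FG,LF92,LF94}.
\begin{enumerate}
\item The group $\cZ_r(X)$ is Hausdorff and independent of the embedding. The sets $K_e(X)$ are compact, and $\cZ_r(X)$ has the weak topology with respect to them.
\item Proper push-forward, flat pull-back and external products are continuous.
\item The group $\pi_0\cZ_r(X)$ is the group of $r$-cycles modulo algebraic equivalence.
\item If $E\to X$ is a Zariski locally trivial bundle with fiber $\A^e$ and $r\geq0$, then $\cZ_r(X)\to\cZ_{r+e}(E)$ is a weak equivalence.
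\end{enumerate}
We regard a topological abelian group $A$ as a chain complex by means of the simplicial abelian group $\Sing A$. Cones and $\Z/m$-coefficients are taken in the derived category of abelian groups.

\subsection{The cycle map}
The map $(z,a)\mapsto z\times\{a\}$ extends by zero to the one-point compactification $S^{2r}$ of $\A^r$. The cycle map \cite{FG,LF93} is induced by
\begin{equation}\label{cyc}
\cZ_r(X)\wedge S^{2r}\longrightarrow\cZ_r(X\times\A^r)\xleftarrow{\ \simeq\ }\cZ_0(X).
\end{equation}
By the Dold--Thom theorem it sends $\pi_k\cZ_r(X)$ to the Borel--Moore homology group $H^{BM}_{k+2r}(X;\Z)$. It is an isomorphism for all $k\geq0$ when $X$ is a product of projective spaces.

Let $X$ be smooth of pure dimension $d$, and let $0\leq q\leq d$. By duality \cite{FL,F98} the morphic cohomology of $X$ is
$$
L^qH^n(X)=\pi_{2q-n}\cZ^q(X),
$$
and it vanishes for $n>2q$. The cycle map becomes $L^qH^n(X)\to H^n(X;\Z)$. It commutes with pull-backs, proper push-forwards and Chern classes. The projection, projective bundle and self-intersection formulas hold in morphic cohomology \cite{FG,F00}.

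The next theorem combines Suslin--Voevodsky rigidity with the Beilinson--Lichtenbaum conjecture; see also \cite{FHW}.

\begin{theorem}[\cite{SV96,SV00,V}]\label{VR}
Let $X$ be smooth and let $m\geq1$. Then
$$
L^qH^n(X;\Z/m)\cong H^n_{\mathcal M}(X;\Z/m(q)).
$$
The cycle map from this group to $H^n(X;\Z/m)$ is an isomorphism for $n\leq q$ and an injection for $n=q+1$.
\end{theorem}

\section{Topological Spaces of Invariant Cycles}

The identity component of $\Gamma$ preserves each component of an invariant cycle. Thus $\cZ_r(X)^\Gamma$ is the free abelian group on the finite $\Gamma$-orbits of $r$-dimensional irreducible closed subvarieties. It is closed in $\cZ_r(X)$, so it has the weak topology with respect to the compact sets $K_e(X)^\Gamma$.

\subsection{Descent}

\begin{proposition}\label{descent}
Let $U$ be a $\Gamma$-variety. Let $\pi:U\to B$ be a smooth surjective morphism of relative dimension $\gamma$ whose fibers are the $\Gamma$-orbits. For $s\geq0$,
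$$
\pi^*:\cZ_s(B)\to\cZ_{s+\gamma}(U)^\Gamma
$$
is an isomorphism of topological groups.
\end{proposition}

\begin{proof}
Since $\pi$ is open and its fibers are orbits, the closed invariant subsets of $U$ are the preimages of the closed subsets of $B$. The preimage of an irreducible subvariety is reduced and equidimensional, and $\Gamma$ permutes its components transitively. Hence $\pi^*$ is a continuous bijection.

We next bound degrees. Embed $U\subseteq\P^a$ and $B\subseteq\P^b$. Let $\Lambda\subseteq\P^a\times\P^b$ be the closure of the graph of $\pi$, and measure degrees in the Segre embedding. For an irreducible closed subvariety $W\subseteq U$, the closure $\Lambda_W$ of the graph of $\pi|_W$ is a component of $\Lambda\cap(\overline W\times\P^b)$. B\'ezout's inequality \cite[Example 8.4.2]{Fu} gives
$$
\deg\Lambda_W\leq C\deg\overline W,
$$
with an integer $C$ independent of $W$. The degree of $\overline{\pi(W)}$ is at most one of the bidegrees of $\Lambda_W$, and so is at most $\deg\Lambda_W$. Therefore $|z|\leq C|\pi^*z|$ for every $z$.

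If $A\subseteq\cZ_s(B)$ is closed, it follows that
$$
\pi^*(A)\cap K_e(U)=\pi^*\bigl(A\cap K_{Ce}(B)\bigr)\cap K_e(U)
$$
is compact for every $e$. Thus $\pi^*$ is a closed map.
\end{proof}

\subsection{Localization}

\begin{proposition}\label{loc}
Let $Y$ be a closed invariant subvariety of a $\Gamma$-variety $X$. Then
$$
\Sing\cZ_r(X)^\Gamma/\Sing\cZ_r(Y)^\Gamma\to\Sing\cZ_r(X\setminus Y)^\Gamma
$$
is a weak equivalence. In particular there is a natural distinguished triangle
$$
\cZ_r(Y)^\Gamma\to\cZ_r(X)^\Gamma\to\cZ_r(X\setminus Y)^\Gamma.
$$
\end{proposition}

\begin{proof}
The projective case is Proposition \ref{app}. In general, let $\overline X$ be an equivariant projective closure and put $X_\infty=\overline X\setminus X$. Apply the projective case to the three pairs in
$$
X_\infty\subseteq X_\infty\cup Y\subseteq\overline X
$$
and use the five lemma.
\end{proof}

\subsection{Finite groups}

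\begin{lemma}\label{strata}
Let $G$ be finite and let $X$ be a $G$-variety. There is a finite filtration of $X$ by closed invariant subvarieties such that, for each stratum $S$, the quotient $S/G$ is smooth and equidimensional and $S\to S/G$ is \'etale.
\end{lemma}

\begin{proof}
Let $X_H$ be the locally closed set of points with stabilizer $H$. The set $G\cdot X_H$ is a disjoint union of open and closed copies of $X_H$, and $N_G(H)/H$ acts freely on $X_H$. Thus $G\cdot X_H$ is \'etale over its quotient. Filter $X$ by orbit type, beginning with the largest stabilizers. Then refine the filtration by stratifying each quotient into smooth equidimensional pieces.
\end{proof}

\begin{corollary}\label{trivial}
Let $G$ be finite and let it act trivially on $\A^r$. Then $\cZ_0(X)^G\to\cZ_r(X\times\A^r)^G$ is a weak equivalence.
\end{corollary}

\begin{proof}
By Proposition \ref{loc} it suffices to treat a stratum $S$ of Lemma \ref{strata}. By Proposition \ref{descent} the map is then $\cZ_0(S/G)\to\cZ_r(S/G\times\A^r)$, which is a weak equivalence.
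\end{proof}

\section{Suspension Theorem}

\begin{definition}\label{free}
Let $X$ be a $\Gamma$-variety of pure dimension $d$. The action is \emph{$q$-free} if $0\leq q\leq d-\dim\Gamma$ and there is an invariant open subset $U\subseteq X$ such that
\begin{enumerate}
\item $\dim(X\setminus U)\leq d-q$, and
\item $U$ is a principal $\Gamma$-bundle over a variety $B$.
\end{enumerate}
For a compact Lie group $G$ we apply this definition to $G_\C$.
\end{definition}

For finite groups this agrees with the definition in the introduction. A $q$-free action remains $q$-free on a reductive subgroup $\Gamma'$, because $U/\Gamma'$ is affine over $B$ when $\Gamma$ is reductive. We use this only for reductive $\Gamma$.

\begin{theorem}\label{bundle}
Suppose that $\Gamma$ acts $q$-freely on $X$, and let $E\to X$ be an equivariant vector bundle. Then
$$
\cZ^q(X)^\Gamma\to\cZ^q(E)^\Gamma
$$
is a weak equivalence.
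\end{theorem}

\begin{proof}
Put $r=d-q$, $\gamma=\dim\Gamma$ and $Y=X\setminus U$, and let $e$ be the rank of $E$. Flat pull-back gives a map between the triangles of Proposition \ref{loc} for $(X,Y)$ and $(E,E|_Y)$. It suffices to consider the two outer terms.

Since $\dim Y\leq r$, the group $\cZ_r(Y)$ is the discrete free abelian group on the $r$-dimensional components of $Y$. These correspond equivariantly to the $(r+e)$-dimensional components of $E|_Y$. Hence $\cZ_r(Y)^\Gamma\to\cZ_{r+e}(E|_Y)^\Gamma$ is an isomorphism.

The bundle $E|_U$ descends to a vector bundle $E_B$ on $B$. Proposition \ref{descent} identifies the map on the open parts with
$$
\cZ_{r-\gamma}(B)\to\cZ_{r-\gamma+e}(E_B).
$$
This is a weak equivalence because $r-\gamma\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{susp}]
The complement of $\P(W)$ in $\Sigma^WX$ is the total space $E$ of $\cO_X(1)\otimes W$. Cycles of codimension $q$ in $\Sigma^WX$ have dimension at least $\dim W$, so none lies in $\P(W)$. Thus $\cZ^q(\Sigma^WX)=\cZ^q(E)$, and suspension is flat pull-back. Apply Theorem \ref{bundle} to $H_\C$ for each closed subgroup $H\subseteq G$.
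\end{proof}

\section{Comparison and Vanishing Theorems}

In this section $G$ is finite. By Corollary \ref{trivial}, taking fixed points in \eqref{cyc} defines an equivariant cycle map
$$
\kappa:\cZ_r(X)^G[2r]\to\cZ_0(X)^G
$$
in the derived category. Fixing a fundamental cycle of $S^{2r}$ represents $\kappa$ by a zigzag of chain maps which is natural for closed embeddings and open restrictions.

By the equivariant Dold--Thom theorem \cite{LF97}, the group $\pi_j\cZ_0(X)^G$ is the Bredon homology $H_j^G(\overline X,\overline X\setminus X;\underline\Z)$, with coefficients in the constant Mackey functor. We abbreviate it to $H^G_j(X;\underline\Z)$. It vanishes for $j>2\dim X$.

Write $C_r^G(X)$ for the cone of $\kappa$, and omit $G$ when it is trivial.

\begin{lemma}\label{cone}
Let $X$ be a $G$-variety of dimension at most $d$.
\begin{enumerate}
\item $H_j(C^G_r(X);\Z/m)=0$ for $j\geq d+r$ and all $m\geq1$.
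\item $H_j(C^G_r(X))$ is torsion-free for $j\geq d+r-1$.
\item $H_j(C^G_r(X))\otimes\Q\cong(H_j(C_r(X))\otimes\Q)^G$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{loc}, a closed invariant subvariety $Y$ gives a distinguished triangle
$$
C_r^G(Y)\to C_r^G(X)\to C_r^G(X\setminus Y).
$$
For (1) we may therefore replace $X$ by a stratum $S$ of Lemma \ref{strata}. Pull-back along $S\to S/G$ commutes with both maps in \eqref{cyc}, so Proposition \ref{descent} gives $C^G_r(S)\cong C_r(S/G)$.

Let $d'=\dim S\leq d$. If $d'\geq r$, apply Theorem \ref{VR} with $q=d'-r$ and $n=2d'-j$. It gives the vanishing for $j\geq d'+r$. If $d'<r$, there are no $r$-cycles, and Borel--Moore homology vanishes in degrees $j\geq d+r>2d'$. This proves (1).

The $m$-torsion of $H_j$ is a quotient of $H_{j+1}(-;\Z/m)$, so (2) follows.

For (3), consider the inclusion of the fixed cycles and the norm $z\mapsto\sum_{\sigma\in G}\sigma z$. Both commute with \eqref{cyc}. Their two composites are multiplication by $|G|$ and by $\sum\sigma$, which proves the claim.
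\end{proof}

Recall that Suslin's conjecture \cite{FHW}, in homological form, predicts that $\pi_k\cZ_r(X)\to H^{BM}_{k+2r}(X)$ is an isomorphism for $k\geq d-r$ and an injection for $k=d-r-1$. Equivalently, $H_j(C_r(X))=0$ for $j\geq d+r$.

\begin{theorem}\label{BL}
Let $X$ be a $G$-variety of dimension $d$. The map
$$
\pi_k(\cZ_r(X)^G;\Z/m)\to H^G_{k+2r}(X;\underline{\Z/m})
$$
is an isomorphism for $k\geq d-r$ and an injection for $k=d-r-1$. If Suslin's conjecture holds with rational coefficients for $r$-cycles on the underlying variety, then the same statement holds with integral coefficients.
\end{theorem}

\begin{proof}
The first statement is Lemma \ref{cone}(1). Under the additional hypothesis, Lemma \ref{cone}(3) shows that $H_j(C^G_r(X))$ is torsion for $j\geq d+r$. It is then zero by Lemma \ref{cone}(2).
\end{proof}

One more degree is gained when the rational cycle map is always bijective.

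\begin{proposition}\label{gain}
Let $X$ be a $G$-variety of dimension $q+r$. Suppose that $\pi_k\cZ_r(X)\otimes\Q\to H^{BM}_{k+2r}(X;\Q)$ is an isomorphism for all $k\geq0$. Then
$$
\pi_k\cZ_r(X)^G\to H^G_{k+2r}(X;\underline\Z)
$$
is an isomorphism for $k\geq q-1$ and an injection for $k=q-2$.
\end{proposition}

\begin{proof}
By Lemma \ref{cone}, the group $H_{k+2r}(C_r^G(X))$ is torsion for $k\geq0$ and torsion-free for $k\geq q-1$. It therefore vanishes for $k\geq\max(0,q-1)$. The long exact sequence of the cone gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
Projective space satisfies the hypothesis of Proposition \ref{gain}. For $k>2q$ the target vanishes, because $k+2r>2\dim\P(V)$.
\end{proof}

\section{Cycles on Classifying Spaces}

\subsection{Morphic cohomology of $B\Gamma$}
Let $\Gamma$ be reductive. For every $q$ it has a $(q+1)$-free representation $W$ \cite[\S1]{T99}. For example, one may take a large multiple of a faithful representation. Let $U\to B$ be the principal bundle of Definition \ref{free}. We call the smooth variety $B$ an \emph{approximation} to $B\Gamma$. Since $U$ is $2q$-connected, $H^n(B;\Z)=H^n(B\Gamma;\Z)$ for $n\leq2q$. By definition $CH^q(B\Gamma)=CH^q(B)$, and motivic cohomology in weight $q$ is defined in the same way.

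\begin{definition}\label{BG}
Set $L^qH^n(B\Gamma)=L^qH^n(B)$. For a compact Lie group $G$ we write $BG$ for $BG_\C$.
\end{definition}

The following proposition shows that this is independent of the approximation. Its proof is the double fibration argument of \cite{T99,EG}.

\begin{proposition}\label{rep}
For every $q$-free representation $V$ of $\Gamma$ there is a canonical isomorphism
$$
\pi_k\cZ^q(V)^\Gamma\cong L^qH^{2q-k}(B\Gamma).
$$
\end{proposition}

\begin{proof}
Theorem \ref{bundle} gives weak equivalences
$$
\cZ^q(V)^\Gamma\xrightarrow{\ \simeq\ }\cZ^q(V\oplus W)^\Gamma\xleftarrow{\ \simeq\ }\cZ^q(W)^\Gamma.
$$
The complement of $U$ in $W$ contains no cycles of codimension $q$. Hence $\cZ^q(W)^\Gamma=\cZ^q(U)^\Gamma$, which is $\cZ^q(B)$ by Proposition \ref{descent}. Two choices $W$ and $W'$ are compared through $W\oplus W'$.
\end{proof}

The comparison between two approximations consists of flat pull-backs, so it respects cycle maps.

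\begin{theorem}\label{class}
Let $\Gamma$ be reductive and let $n\leq2q$.
\begin{enumerate}
\item The map $L^qH^n(B\Gamma)\to H^n(B\Gamma;\Z)$ is a rational isomorphism.
\item It is an isomorphism for $n\leq q+1$ and an injection for $n=q+2$.
\item $L^qH^{2q}(B\Gamma)=CH^q(B\Gamma)$.
\item If $\Gamma$ is finite and $n\geq2$, then $L^qH^n(B\Gamma)\cong H^{n-1}_{\mathcal M}(B\Gamma;\Q/\Z(q))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a maximal torus $T$ in a Borel subgroup $P$ of the identity component of $\Gamma$. The morphism $f:U/P\to B$ is smooth and projective, say of relative dimension $e$. Its relative anticanonical bundle is relatively ample. If $\xi$ is the $e$th power of the first Chern class of this bundle, then $f_*\xi$ is a positive integer $m$. The projection formula gives
\begin{equation}\label{split}
f_*(\xi\cdot f^*x)=mx
\end{equation}
in Chow groups, in morphic cohomology and in singular cohomology.

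The map $U/T\to U/P$ is a Zariski locally trivial bundle of affine spaces. The variety $U/T$ approximates $BT$, and so does a product of projective spaces. Thus the cycle map of $U/P$ in weight $q$ is an isomorphism for $n\leq2q$. By \eqref{split}, the kernel and cokernel of the cycle map of $B$ in these degrees are killed by $m$. This proves (1).

Statement (2) follows from Proposition \ref{gain}, applied to $B$ with the trivial group.

The algebraically trivial classes form a divisible subgroup of $CH^q(B)$. This subgroup maps to zero in the finitely generated free group $CH^q(BT)$, so it is killed by $m$. It is therefore zero, which proves (3).

If $\Gamma$ is finite and $n\geq2$, then (1) shows that $L^qH^{n-1}(B)$ and $L^qH^n(B)$ are torsion. The Bockstein
$$
L^qH^{n-1}(B;\Q/\Z)\to L^qH^n(B)
$$
is then an isomorphism, and (4) follows from Theorem \ref{VR}.
\end{proof}

\subsection{Projective spaces}

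\begin{proof}[Proof of Theorem \ref{unstable}]
Let $\Gamma=G_\C\times\Gm$, where $\Gm$ acts on $V$ by scalars. Since $q<\dim V$, removing the origin does not change the cycles of codimension $q$. Proposition \ref{descent}, applied to $V\setminus\{0\}\to\P(V)$, gives
\begin{equation}\label{affine}
\cZ^q(\P(V))^G\cong\cZ^q(V)^\Gamma.
\end{equation}
The action of $\Gamma$ on $V$ is $q$-free: take the preimage in $V\setminus\{0\}$ of the open subset of $\P(V)$ from Definition \ref{free}. By Proposition \ref{rep}, the $k$th homotopy group of \eqref{affine} is $L^qH^{2q-k}(B\Gamma)$.

We may approximate $B\Gamma$ by $B_0\times\P^N$, where $B_0$ approximates $BG$ and $N$ is large. The projective bundle formula gives
\begin{equation}\label{pb}
L^qH^{2q-k}(B\Gamma)=\bigoplus_{j=0}^qL^jH^{2j-k}(BG)\,h^{q-j},
\end{equation}
where $h$ is the first Chern class of the standard character of $\Gm$. The remaining assertions follow from Theorem \ref{class}.
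\end{proof}

\subsection{The stable cycle space}

\begin{proof}[Proof of Theorem \ref{main}]
Put $g=|G|$ and $V_n=n\rho\oplus n\rho$. Each eigenspace in $V_n$ of an element of order $o>1$ has dimension $2ng/o\leq ng$. The action on $\P(V_n)$ is therefore $ng$-free.

Set
$$
R_k=\bigoplus_{j\geq0}L^jH^{2j-k}(BG),\qquad F_qR_k=\bigoplus_{j=0}^qL^jH^{2j-k}(BG).
$$
Putting $h=1$ in \eqref{pb} identifies $\pi_k\cZ^{ng}(\P(V_n))^G$ with $F_{ng}R_k$.

We now compute the transition maps. Under \eqref{affine}, the join with $\P(\rho\oplus0)$ sends $z$ to $z\times\rho\times\{0\}$. It is the composite
$$
\cZ^{ng}(V_n)^\Gamma\xrightarrow{\ p^*\ }\cZ^{ng}(V_n\oplus\rho)^\Gamma\xrightarrow{\ s_*\ }\cZ^{(n+1)g}(V_{n+1})^\Gamma
$$
of a flat pull-back and the push-forward along a zero section.

Choose a single approximation $B$ to $B\Gamma$ which is valid in weights up to $(n+1)g$. The isomorphisms of Proposition \ref{rep} commute with $p^*$. Since proper push-forward commutes with flat pull-back, they turn $s_*$ into the push-forward along
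$$
E\hookrightarrow E\oplus E_\rho.
$$
Here $E$ and $E_\rho$ are the vector bundles on $B$ associated to $V_n\oplus\rho$ and $\rho$, with $\Gm$ acting by scalars. By the self-intersection formula this map is multiplication by
$$
c_g(E_\rho)=\sum_{i=0}^gc_i(\rho)h^{g-i}.
$$
Thus the transition map $F_{ng}R_k\to F_{(n+1)g}R_k$ is multiplication by $c=c(\rho)$.

The maps in \eqref{stable} are closed embeddings, so fixed points and homotopy groups commute with the colimit. It remains to show that
$$
\colim_nF_{ng}R_k\to R_k[c^{-1}],\qquad x\in F_{ng}R_k\mapsto x/c^n,
$$
is bijective. An element of the kernel is killed by a power of $c$, and so is zero in the colimit. For surjectivity, note that $c_g(\rho)=0$ because $\rho$ has a trivial summand. Multiplication by $c$ therefore raises the filtration by at most $g-1$. Given $x\in R_k$ and $n\geq1$, we have $c^ix\in F_{(n+i)g}R_k$ for large $i$, and this element maps to $x/c^n$.

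The descriptions of the individual groups follow from Theorem \ref{class}, since $H^0(G;\Z)=\Z$ and $H^1(G;\Z)=0$.
\end{proof}

\subsection{Examples}

\begin{example}\label{sharp1}
We show that a $(q-1)$-free action does not suffice in Theorem \ref{susp}, for any $q\geq2$. Let $G=\Z/p$ with $p$ prime, let $\lambda$ be a nontrivial character, and put
$$
V=\C^q\oplus\lambda^{\oplus(q-1)}.
$$
The two components of the fixed locus in $\P(V)$ have codimensions $q-1$ and $q$.

The diagonal torus commutes with $G$, so it acts on each connected component of the projective variety of $G$-invariant effective cycles of a given degree. By Borel's fixed point theorem, each such component contains a sum of coordinate subspaces. Up to the connected group $GL_q\times GL_{q-1}$, a coordinate subspace of codimension $q$ is determined by the number of $\lambda$-coordinates which vanish on it. This number lies between $0$ and $q-1$. Hence $\pi_0\cZ^q(\P(V))^G$ is generated by $q$ elements.

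On the other hand, the action on $\Sigma^\lambda\P(V)=\P(V\oplus\lambda)$ is $q$-free. Since $CH^*(BG)=\Z[x]/(px)$ by \cite{T99}, Theorem \ref{unstable} gives
$$
\pi_0\cZ^q(\P(V\oplus\lambda))^G\cong\Z\oplus(\Z/p)^q.
$$
This group needs $q+1$ generators, so suspension is not surjective on $\pi_0$.
\end{example}

\begin{example}\label{sharp2}
Suppose that a finite group $G$ acts $(q+1)$-freely on $\P(V)$, with free locus $U$. The complement of $U$ has dimension less than $r$. By localization and descent, the map of Theorem \ref{van} on $\pi_0$ is the cycle map of $U/G$. The projective bundle formula identifies it with
$$
\bigoplus_{j\leq q}CH^j(BG)\to\bigoplus_{j\leq q}H^{2j}(G;\Z).
$$

For $G=(\Z/2)^3$, the group $H^4(G;\Z)$ contains a nonalgebraic class \cite{AH,T99}. Taking $q=2$, we see that surjectivity can fail for $k=q-2$.

For the product of $\Z/2$ with the extraspecial group $2^{1+4}_+$, Totaro found a nonzero element in the kernel of $CH^3(BG)\to H^6(G;\Z)$ \cite{T97}. Taking $q=3$, we see that injectivity can fail for $k=q-3$.
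\end{example}

\appendix
\section{Fibrations of Invariant Cycles}

We adapt the tractability argument of Friedlander--Gabber \cite{FG} to fixed cycles. The corresponding statements for complex conjugation are treated in \cite{HV}.

\begin{proposition}\label{app}
Let $X$ be a projective $\Gamma$-variety, let $Y$ be a closed invariant subvariety, and let $U=X\setminus Y$. Put
$$
A=\cZ_r(Y)^\Gamma,\qquad T=\cZ_r(X)^\Gamma,\qquad Q=\cZ_r(U)^\Gamma.
$$
Then $\Sing T/\Sing A\to\Sing Q$ is a weak equivalence.
\end{proposition}

\begin{proof}
Let $\varphi:T\to Q$ be the restriction map. It is surjective because the closure of an invariant cycle is invariant. Set $Q_e=K_e(U)^\Gamma$ and $T_e=\varphi^{-1}(Q_e)$, so that $Q_0=0$ and $T_0=A$.

For $e\geq1$, let $S_e$ be the projective variety of pairs $(z_+,z_-)$ of invariant effective $r$-cycles on $X$ of total degree $e$. Let $R_e\subseteq S_e$ consist of the pairs in which $z_+$ and $z_-$ share a component, or in which one of them has a component in $Y$. The whole orbit of such a component can be subtracted. Hence $R_e$ is a finite union of images of addition maps between projective varieties, and so is Zariski closed. By triangulation, $R_e\subseteq S_e$ is a cofibration.

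The map $(z_+,z_-)\mapsto\varphi(z_+-z_-)$ sends $R_e$ into $Q_{e-1}$ and sends $S_e\setminus R_e$ bijectively onto $Q_e\setminus Q_{e-1}$. All these spaces are compact Hausdorff, so
$$
Q_e=Q_{e-1}\cup_{R_e}S_e.
$$
Now consider the map
$$
S_e\times A\to T_e,\qquad (z_+,z_-,a)\mapsto z_+-z_-+a.
$$
We have $|a|\leq|z_+-z_-+a|+e$, so the preimage of each $K_{e'}(X)$ is compact. The map is therefore closed, and we obtain an $A$-equivariant pushout
$$
T_e=T_{e-1}\cup_{R_e\times A}(S_e\times A).
$$

Both squares are homotopy pushouts. Apply $\Sing$ to the second square and take homotopy orbits under $\Sing A$. By induction on $e$, the map
$$
(\Sing T_e)_{h\Sing A}\to\Sing Q_e
$$
is a weak equivalence. Each compact subset of $T$ or $Q$ lies in a finite stage, so the same is true for $T$ and $Q$. Finally, $\Sing A$ acts freely on $\Sing T$, and so the homotopy orbits are weakly equivalent to the quotient.
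\end{proof}

\end{document}
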